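# Boundary-localized convolution with sharp constant, and second-order local limits on arbitrary open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scott and Du showed that a convolution whose radius shrinks at the boundary maps their nonlocal energy space boundedly into $W^{1,p}$. We construct such a convolution that increases the energy by at most a factor $1+O(\delta^2)$, where $\delta$ is the Lipschitz constant of the horizon. We prove the same bound for the inclusion of $W^{1,p}$ in the nonlocal space. This holds for $1<p<\infty$, on every open set, and for every even kernel that is not purely singular. The order $\delta^2$ is optimal. We deduce convergence rates for nonlinear problems. For linear problems we obtain the optimal $L^2$ rate $O(\delta^2)$ without any regularity of the domain or the solution.

## 1. Introduction

### 1.1 Setting

Let the horizon $h:\mathbb R^d\to[0,\infty)$ be bounded and $\delta$-Lipschitz, with $0<\delta\le 1/2$. Put $\Omega=\{h>0\}$ and $\bar h=\sup h$. Every open set arises in this way: take $h=\delta\min\{1,\operatorname{dist}(\cdot,\Omega^c)\}$.

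Let the kernel $\nu$ be a finite Borel measure on $\{0<|z|\le1\}$ whose absolutely continuous part is not zero. For $1\le p<\infty$ and $\hat z=z/|z|$, set
$$
D_zu(x)=\frac{u(x+h(x)z)-u(x)}{h(x)|z|},
$$
$$
[u]_h^p=\int_\Omega\!\int|D_zu|^p\,d\nu\,dx,\qquad [v]_0^p=\int_\Omega\!\int|\nabla v\cdot\hat z|^p\,d\nu\,dx .
$$
The nonlocal space is the Banach space $\mathfrak W=\{u\in L^p(\Omega):[u]_h<\infty\}$. The seminorm $[v]_0$ is equivalent to $\|\nabla v\|_p$. For convex $\Phi:\mathbb R\to[0,\infty)$, we write $\mathcal E_h(u)$ and $\mathcal E_0(v)$ for the same two integrals with $\Phi$ in place of $|\cdot|^p$.

Unless stated otherwise, positive constants $c,C$ depend only on $d,p,\nu$. In particular they do not depend on $\Omega$, $h$ or $\delta$.

The setting of Scott and Du [1] is a special case. There $\Omega$ is a bounded Lipschitz domain and $d\nu=|z|^{p-\beta}\rho(|z|)\,dz$. The horizon is a small multiple of $q(\lambda(x))$, where $\lambda$ is comparable to the distance to the boundary and $q$ is nondecreasing and doubling. Its Lipschitz constant is at most $1/3$. With their normalization, $[v]_0=\|\nabla v\|_p$.

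### 1.2 Previous results

The main estimate of [1], Theorem 1.1, says that a convolution $K_\delta$ of radius $h(x)$ satisfies
$$
\|u-K_\delta u\|_p\le C\delta[u]_h,\qquad \|K_\delta u\|_{W^{1,p}}\le C\|u\|_{\mathfrak W},
$$
with an unspecified constant $C$. There is also a fractional estimate when $\beta>d$. In the other direction, $[v]_h^p\le(1-\delta)^{-1}[v]_0^p$ [1, Corollary 5.3].

From these estimates they derive Poincaré inequalities, compactness and a trace theorem. Earlier trace theorems are in [5, 6, 7], and Foss [7] allows rough domains. They also prove that minimizers converge as $\delta\to0$, without a rate, when $\rho$ is nonincreasing and $q\in C^2$. The theory is developed further in [2, 8, 9, 10].

The convergence rates I know of for this model concern the linear case $p=2$.

- Chang, Liang and Qiao [4] obtain order $\delta^2$ in one dimension for $H^4$ solutions.
- Han, Scott and Tian [3] treat Dirichlet, Neumann and Robin problems in any dimension, under regularity assumptions on the boundary and the horizon. For $H^2$ solutions they obtain order $\delta$ in the energy norm and order $\delta^2$ in $L^2$. The latter also uses elliptic regularity of the dual problem. For $H^3$ solutions they obtain order $\delta^2$ in the energy norm.

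### 1.3 New results

**Theorem 1.** There is an even probability density $\psi\in C_c^\infty(B(0,\frac1{4\delta}))$, depending only on $d$ and $\delta$, such that
$$
Ku(x)=\int\psi(w)\,u(x+h(x)w)\,dw
$$
has the following properties. For $1\le p<\infty$ we have $W^{1,p}(\Omega)\subset\mathfrak W$ and $K\mathfrak W\subset W^{1,p}(\Omega)$. For all $u\in\mathfrak W$ and $v\in W^{1,p}(\Omega)$:

**(a)** We have
$$\|\nabla Ku\|_p+\|(u-Ku)/h\|_p\le C[u]_h.$$
If $0<s<1$ and $\nu$ dominates a positive multiple of $|z|^{p-d-sp}dz$ near the origin, then $u-Ku$, extended by zero, satisfies $[u-Ku]_{W^{s,p}(\mathbb R^d)}\le C_s\bar h^{1-s}[u]_h$.

**(b)** If $p>1$, $\nu$ is even and $r=\max\{p,2\}$, then
$$
\boxed{\;[Ku]_0^r+c\,\Big\|\frac{u-Ku}{h}\Big\|_p^r\le(1+C\delta^2)\,[u]_h^r,\qquad [v]_h\le(1+C\delta^2)\,[v]_0.\;}
$$

**(c)** If $\Phi$ is convex and $0\le\Phi(t)\le L(\kappa+|t|^p)$ with $\kappa\ge0$, then (with $0\cdot\infty=0$)
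$$
\mathcal E_0(Ku)\le\mathcal E_h(u)+CL\delta\big(\kappa|\Omega|+[u]_h^p\big),\qquad \mathcal E_h(v)\le(1-\delta)^{-1}\mathcal E_0(v).
$$

Part (a) extends [1, Theorem 1.1] to general open sets, horizons and kernels. Its proof also applies to any $C^1$ mollifier supported in the unit ball. The main new result is (b). It merges the two estimates of Scott and Du into one inequality, with leading constant $1$ and a remainder of optimal order.

**Boundary values.** Let $X=W^{1,p}(\Omega)/W^{1,p}_0(\Omega)$, and define the trace $\gamma:\mathfrak W\to X$ by $\gamma u=Ku+W_0^{1,p}$. In Section 6 we check that $\gamma$ extends the quotient map and agrees with the trace of [1] in their setting. Under the hypotheses of (b), it follows that
$$
\inf_{\gamma u=g}[u]_h=\big(1+O(\delta^2)\big)\inf_{\gamma v=g}[v]_0\qquad\text{uniformly in }g\in X.
$$

For $f\in L^{p'}(\Omega)$ and a convex functional $\mathcal B:X\to(-\infty,\infty]$, put
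$$
F_h(u)=\frac1p[u]_h^p-\int_\Omega fu+\mathcal B(\gamma u),\qquad u\in\mathfrak W.
$$
Define $F_0$ on $W^{1,p}(\Omega)$ in the same way, using $[\cdot]_0$. This covers Dirichlet, Neumann, Robin, mixed and Signorini conditions.

**Theorem 2.** Let $p>1$, let $\nu$ be even, and let $r=\max\{p,2\}$. Suppose $u_0$ minimizes $F_0$ and $F_0(u_0)<\infty$. Let $M>0$ satisfy $M\ge[u_0]_0+\|hf\|_{p'}^{1/(p-1)}$, and put
$$\varepsilon=\delta^2+\big(M^{1-p}\|hf\|_{p'}\big)^{r'}.$$
Then
$$
|\inf F_h-\min F_0|\le C\varepsilon M^p .
$$
Every $u$ with $F_h(u)\le F_h(u_0)$, and hence every minimizer of $F_h$, satisfies
$$
[u-u_0]_h\le C\varepsilon^{1/r}M .
$$

If $h=\delta\eta$ with $\eta$ fixed, then $\varepsilon=O(\delta^2)$ when $p\le2$ or $f=0$. Otherwise $\varepsilon=O(\delta^{p'})$.

For the linear case let $p=2$. Let $Y\subset X$ be a closed subspace, and let $\mathfrak b$ be a bounded nonnegative quadratic form on $X$. Put
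$$\mathfrak q_h(u)=[u]_h^2+\mathfrak b(\gamma u),\qquad \mathfrak q_0(v)=[v]_0^2+\mathfrak b(\gamma v).$$
Let $\lambda_k^h$ and $\lambda_k$ be the min–max values of these forms, relative to $L^2(\Omega)$, on functions with trace in $Y$.

**Theorem 3.** Let $\nu$ be even and $\lambda_1>0$. Given $f\in L^2(\Omega)$, $g\in X$ and $\ell\in X^*$, there is a unique minimizer $u_h$ of
$$\tfrac12\mathfrak q_h(u)-\int_\Omega fu-\ell(\gamma u)\qquad\text{subject to }\gamma u\in g+Y.$$
If $u_0$ is the corresponding local minimizer, then
$$
[u_h-u_0]_h\le C\big(\delta[u_0]_0+\|hf\|_2\big),
$$
$$
\|u_h-u_0\|_2\le C\big(\delta\lambda_1^{-1/2}+\bar h\big)\big(\delta[u_0]_0+\|hf\|_2\big).
$$
Moreover, for every $k\ge1$,
$$|1/\lambda_k^h-1/\lambda_k|\le C(\delta^2/\lambda_k+\bar h^2).$$

Thus the rates $\delta$ and $\delta^2$, proved in [3] for $H^2$ solutions, hold for all weak solutions with $f\in L^2$, on all open sets with $\lambda_1>0$. This includes reentrant corners, slits and mixed boundary conditions, where $H^2$ regularity fails.

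Let $S_h$ and $S_0$ denote the solution operators $f\mapsto u_h$ and $f\mapsto u_0$ for $g=0$, $\ell=0$.

**Theorem 4 (optimality).** Let $\Omega\neq\emptyset$ be bounded and open, and let $\nu$ be even. Fix a $1$-Lipschitz $\eta\ge0$ with $\Omega=\{\eta>0\}$. The following hold for all small $\delta$, with constants that may also depend on $\Omega$ and $\eta$.

1. There are a $\delta$-Lipschitz horizon $h$ for $\Omega$ and $u\in\mathfrak W$ such that every $v\in W^{1,p}$ with $\gamma v=\gamma u$ satisfies $[v]_0\ge(1+c\delta^2)[u]_h>0$. For $p=1$ the factor can be taken to be $1+c\delta$.
2. If $p>1$, $h=\delta\eta$ and $v=|x|^2/2$, then $[v]_h\ge(1+c\delta^2)[v]_0$.
3. In the setting of Theorem 3 with $h=\delta\eta$, we have $\|S_h-S_0\|_{L^2\to L^2}\ge c\delta^2$.

So no trace-preserving operator improves the order in (b) or (c), and (b) is false for $p=1$.

**Method and credit.** Boundary-localized convolutions are taken from [1]. For quadratic energies with constant range, a mollifier adapted to the kernel gives a sharp energy comparison. I know this idea from Burago, Ivanov and Kurylev [11]; see also [12]. Second-order information from the gap in Jensen's inequality is used in [13] for a constant horizon.

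The key here is Lemma 5. It gives one mollifier for which every directional derivative is a *positive* average of difference quotients in the same direction. A varying horizon perturbs this identity by $O(\delta)$. The perturbation vanishes on affine functions, so the Jensen gap absorbs it at a cost $O(\delta^2)$.

## 2. Preliminaries and the mollifier

We work with real-valued Borel representatives. Write
$$
\langle w\rangle=(1+|w|^2)^{1/2},\qquad \omega(w)=\langle w\rangle^{-d-3},\qquad \mathbb B=B(0,\tfrac1{2\delta}),\qquad T_wx=x+h(x)w .
$$
For $w\in\overline{\mathbb B}$, the map $x\mapsto h(x)w$ is $\frac12$-Lipschitz. Hence $T_w$ is a bi-Lipschitz bijection of $\mathbb R^d$. It fixes $\Omega^c$, so it maps $\Omega$ onto $\Omega$. Both its Jacobian $1+w\cdot\nabla h$ and the ratio $h(T_wx)/h(x)$ lie in $[\frac12,\frac32]$. For $F\ge0$,
$$
\int_\Omega F(T_wx)\,(1+w\cdot\nabla h(x))\,dx=\int_\Omega F\,dx. \tag{1}
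$$

For $p>1$ and $a,b\in\mathbb R$, put
$$\Delta(a,b)=|a|^p-|b|^p-p|b|^{p-2}b\,(a-b),\qquad V(a)=|a|^{p/2-1}a.$$
Taylor's formula and homogeneity give the standard equivalences
$$
\Delta(a,b)\asymp(|a|+|b|)^{p-2}|a-b|^2\asymp|V(a)-V(b)|^2. \tag{2}
$$
We need two consequences. First, for every $\epsilon>0$,
$$
s|b|^{p-1}|a-b|\le\epsilon\,\Delta(a,b)+C_\epsilon s^2|b|^p\qquad(0\le s\le1). \tag{3}
$$
To see this, scale to $b=1$. If $|a-1|$ is large in terms of $\epsilon$, then $|a-1|\le\epsilon\Delta(a,1)$. Otherwise $\Delta(a,1)\ge c_\epsilon|a-1|^2$, and Young's inequality applies.

Second, for functions $a,b$ on any measure space,
$$
\|a-b\|_p^r\le C\big(\|a\|_p+\|b\|_p\big)^{r-p}\int\Delta(a,b). \tag{4}
$$
This follows from (2), directly if $p\ge2$ and by Hölder's inequality if $p<2$.

**Lemma 5.** There are smooth probability densities $k_z$ on $\mathbb R^d$, depending continuously on $z$ for $|z|\le1$, such that
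$$
c\,\omega\le k_z\le C\omega,\qquad |\nabla k_z|\le C\langle w\rangle^{-1}\omega,\qquad k_{-z}(w)=k_z(-w),
$$
and
$$
k_z(w-z)-k_z(w)=-z\cdot\nabla k_0(w). \tag{5}
$$
The constants depend only on $d$.

*Proof.* Use the convention $\hat\phi(\xi)=\int e^{-iw\cdot\xi}\phi\,dw$. Choose a real even $\hat\phi\in C_c^\infty(B(0,1))$ with $\hat\phi(0)=1$. The function $m(t)=it/(1-e^{-it})$ is smooth for $|t|<2\pi$, with $m(0)=1$ and $m(-t)=\overline{m(t)}$. Define
$$\hat\phi_z(\xi)=m(z\cdot\xi)\hat\phi(\xi).$$
The functions $\phi_z$ are real, have integral $1$, and form a bounded set in the Schwartz space. They satisfy $\phi_{-z}(w)=\phi_z(-w)$. They also satisfy (5), because $(e^{-it}-1)m(t)=-it$.

To obtain positivity, let $\omega_N$ be the probability density proportional to $\omega(\cdot/N)$, where $N\ge1$, and put $k_z=\phi_z*\omega_N$. This preserves the integral, the symmetry and (5). From $\langle w+y\rangle\le\langle w\rangle(1+|y|)$ we get
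$$
\Big|\frac{k_z(w)}{\omega_N(w)}-1\Big|\le\int|\phi_z(y)|\Big((1+|y|/N)^{d+3}-1\Big)dy\le\frac CN .
$$
Fix $N$ so that the right side is at most $1/2$. The gradient bound follows from $|\nabla\omega_N|\le C\langle w\rangle^{-d-4}$ and the uniform rapid decay of $\phi_z$. ∎

Fix an even smooth cutoff $0\le\chi\le1$ that equals $1$ on $B(0,\frac1{8\delta})$, has compact support in $B(0,\frac1{4\delta})$, and satisfies $|\nabla\chi|\le C\delta$. Define
$$
\psi=\chi k_0/Z,\qquad Z=\int\chi k_0 .
$$
Then $c\le Z\le1$ and $1-Z\le C\delta^3$. Since $\delta\langle w\rangle\le1$ on $\mathbb B$,
$$
|\nabla(\chi k_z)|+|\nabla\psi|\le C\langle w\rangle^{-1}\omega. \tag{6}
$$

The operator $K$ acts on $L^1_{\rm loc}(\Omega)$. It fixes affine functions, because $\psi$ is even. We have $Ku(x)=\Psi(x,h(x))$, where $\Psi(x,t)=\int\psi(w)u(x+tw)\,dw$ is smooth near the graph of $h|_\Omega$. So $Ku$ is locally Lipschitz in $\Omega$. Wherever $h$ is differentiable,
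$$
\nabla Ku(x)=-\int\big(\nabla\psi+\nabla h(x)\operatorname{div}(w\psi)\big)U(w)\,dw,\qquad U(w):=\frac{u(T_wx)}{h(x)}. \tag{7}
$$
Both $\nabla\psi$ and $\operatorname{div}(w\psi)$ have integral zero and are bounded by $C\omega$.

## 3. A Poincaré inequality and the proof of (a)

Call a Borel set $A\subset\{0<|z|\le1\}$ *thick* if $|A|>0$ and $\nu$ dominates a positive multiple of Lebesgue measure on $A$. Thick sets exist by our assumption on $\nu$. Constants below may depend on $A$. We use only finitely many thick sets, chosen in terms of $\nu$.

**Lemma 6.** Let $A$ be thick and $u\in L^1_{\rm loc}(\Omega)$. Put
$$
G(y)=\int_A|D_zu(y)|\,d\nu(z),\qquad \mathcal M(x)=\int_{\mathbb B}\langle w\rangle\,\omega(w)\,G(T_wx)\,dw .
$$
For each $x\in\Omega$ there is a number $\bar U$ such that the function $U$ in (7) satisfies
$$
\int_{\mathbb B}\omega\,|U-\bar U|\,dw\le C\mathcal M(x),\qquad |U(0)-\bar U|\le C\big(G(x)+\mathcal M(x)\big).
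$$

*Proof.* We first prove a pointwise inequality of Hajłasz type [14]. Translations and dilations are continuous in $L^1$, so $|A\cap(w+tA)|\to|A|$ as $(w,t)\to(0,1)$. Hence there is $\rho_0\in(0,\frac12)$, depending only on $A$, such that
$$
\big|(y+h(y)A)\cap(y'+h(y')A)\big|\ge\tfrac12|A|\,h(y)^d\qquad\text{if }|y-y'|\le\rho_0h(y).
$$
Average $|u(y)-u(y')|\le|u(y)-u(y'')|+|u(y'')-u(y')|$ over $y''$ in this intersection. This gives
$$|u(y)-u(y')|\le Ch(y)\big(G(y)+G(y')\big).$$
Writing $\Gamma(w)=G(T_wx)$, we obtain
$$
|U(w)-U(w')|\le C\big(\Gamma(w)+\Gamma(w')\big)\qquad\text{for }w,w'\in\mathbb B,\ |w-w'|\le\rho_0/2. \tag{8}
$$

Fix an integer $n_0\ge4/\rho_0$, and let $\bar U$ be the mean of $U$ on $B(0,1/n_0)$. For $w$ in that ball, (8) gives $|U(w)-\bar U|\le C(\Gamma(w)+\mathcal M(x))$. Taking $w=0$ proves the second claim.

Let $\Sigma_0=B(0,1)$ and $\Sigma_k=\mathbb B\cap\{2^{k-1}\le|w|<2^k\}$ for $k\ge1$. Put $n_k=2^kn_0$. For $w\in\Sigma_k$, apply (8) along the points $jw/n_k$, $1\le j\le n_k$. The first of them lies in $B(0,1/n_0)$, so
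$$
|U(w)-\bar U|\le C\mathcal M(x)+C\sum_{j=1}^{n_k}\Gamma(jw/n_k).
$$
The substitution $y=jw/n_k$ gives
$$
\int_{\Sigma_k}\omega(w)\,\Gamma(jw/n_k)\,dw\le C\,2^{-3k}j^{-d}\int_{\mathbb B\cap B(0,j/n_0)}\Gamma(y)\,dy .
$$
Sum first over those $k$ with $n_k\ge j$, and then over $j$. The resulting coefficient of $\Gamma(y)$ is at most
$$C\sum_{j>n_0|y|}j^{-d-3}\le C\langle y\rangle\,\omega(y).$$
This proves the first claim. ∎

Lemma 6 and (7) give, almost everywhere,
$$
|\nabla Ku|\le C\mathcal M,\qquad |u-Ku|/h\le C(G+\mathcal M). \tag{9}
$$
By Minkowski's inequality and (1), $\|\mathcal M\|_p\le C\|G\|_p\le C[u]_h$. This proves the first estimate in (a). Since $h$ is bounded, it also shows that $K\mathfrak W\subset W^{1,p}(\Omega)$.

Next let $v\in W^{1,p}(\Omega)$. For each $z$,
$$
D_zv(x)=\int_0^1\hat z\cdot\nabla v(T_{tz}x)\,dt\qquad\text{for a.e. }x. \tag{10}
$$
This is clear for smooth $v$, and follows in general from the Meyers–Serrin theorem and (1). The Jacobian of $T_{tz}$ is at least $1-\delta$. So Jensen's inequality and (1) give the second inequality in (c), as in [1]. In particular $W^{1,p}(\Omega)\subset\mathfrak W$.

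For the fractional estimate, let $e=u-Ku$, extended by zero. By what we have proved, $[e]_h+\|e/h\|_p\le C[u]_h$. Suppose the lower bound on $\nu$ holds on $B(0,\rho_1)$, and consider
$$\iint|e(x)-e(y)|^p|x-y|^{-d-sp}\,dx\,dy.$$
The pairs with $|x-y|<\rho_1\max\{h(x),h(y)\}$ contribute at most $C_s\bar h^{p-sp}[e]_h^p$. The other pairs contribute at most
$$C_s\int_\Omega|e|^ph^{-sp}\le C_s\bar h^{p-sp}\|e/h\|_p^p.$$
This completes the proof of (a).

## 4. The sharp bounds for $K$

We prove the first inequalities in (b) and (c). If $\delta>1/8$, these inequalities and (16) below follow from (a) by enlarging $C$. So assume $\delta\le1/8$.

Fix $u\in\mathfrak W$. For $w\in\mathbb B$ and points $x\in\Omega$ where $h$ is differentiable, put
$$
a(x,z,w)=D_zu(T_wx),\qquad b(x,z)=\hat z\cdot\nabla Ku(x),
$$
$$
P(x,z,w)=k_z(w)\big(1+w\cdot\nabla h(x)\big).
$$
Note that $c\,\omega\le P\le C\omega$. Define
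$$
R(x,z)=\int_{\mathbb B}(a-b)P\,dw,\qquad Q(x,z)=\int_{\mathbb B}\langle w\rangle\,\omega\,|a-b|\,dw .
$$
In this section $\|\cdot\|$ is the norm of $L^p(dx\,d\nu)$, and $E(w)=\|a(\cdot,\cdot,w)-b\|$. By (1), part (a) and Minkowski's inequality,
$$
\|a(\cdot,\cdot,w)\|+\|b\|\le C[u]_h,\qquad \|Q\|\le\int_{\mathbb B}\langle w\rangle\,\omega\,E\,dw\le C[u]_h. \tag{11}
$$

**Lemma 7.** For every thick set $A$,
$$
|R(x,z)|\le C\delta\Big(Q(x,z)+\int_AQ(x,z')\,d\nu(z')\Big).
$$

*Proof.* Fix $x$. Subtracting an affine function from $u$ does not change $a-b$. The argument uses only local integrability of $u$, so we may assume $\nabla Ku(x)=0$. Then $b(x,\cdot)=0$ and $\mathcal M(x)=\int_AQ(x,z')\,d\nu(z')$.

Put $H(w)=h(T_wx)/h(x)$. This function is $\delta$-Lipschitz on $\mathbb R^d$, and $H(0)=1$. Let
$$
I=\int\chi(w)\,k_z(w)\,H(w)\,a(x,z,w)\,dw .
$$
On $\mathbb B$ we have $|1+w\cdot\nabla h(x)-\chi H|\le C\delta|w|$. Hence $|R-I|\le C\delta Q(x,z)$, and it remains to prove $|I|\le C\delta\mathcal M(x)$.

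The map $\Theta(w)=w+H(w)z$ is a bi-Lipschitz bijection of $\mathbb R^d$. It sends $\operatorname{supp}\chi$ into $\mathbb B$, since $\frac1{4\delta}+\frac54<\frac1{2\delta}$. Also
$$H(w)\,a(x,z,w)=\frac{U(\Theta w)-U(w)}{|z|}.$$
Let $j$ be the Jacobian of $\Theta^{-1}$, so that $j=1+O(\delta|z|)$. With $\bar U$ from Lemma 6, a change of variables gives
$$
I=\frac1{|z|}\int_{\mathbb B}\Big[j(y)\,(\chi k_z)(\Theta^{-1}y)-(\chi k_z)(y)\Big]\big(U(y)-\bar U\big)\,dy .
$$

Let $y\in\mathbb B$ and $w=\Theta^{-1}y$. From $H(w)\le H(y)+\delta H(w)$ we get $H(w)\le2$. Therefore
$$
|w-y|\le2,\qquad |w-(y-z)|=|H(w)-1|\,|z|\le C\delta\langle y\rangle|z| .
$$
The weights $\omega$ and $\langle\cdot\rangle$ change by bounded factors over distance $2$. So by (6), the bound $|\nabla\chi|\le C\delta$ and (5), the square bracket equals
$$
\begin{aligned}
&(\chi k_z)(y-z)-(\chi k_z)(y)+O(\delta|z|\omega(y))\\
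&\qquad=-\chi(y)\,z\cdot\nabla k_0(y)+O(\delta|z|\omega(y))\\
&\qquad=-z\cdot\nabla\psi(y)+O(\delta|z|\omega(y)).
\end{aligned}
$$
Compare this with (7), in which $U$ may be replaced by $U-\bar U$. By Lemma 6,
$$
|I|=|I-\hat z\cdot\nabla Ku(x)|\le C\delta\int_{\mathbb B}\omega\,|U-\bar U|\le C\delta\mathcal M(x).\qquad∎
$$

Apply (1) to $F=\Phi(D_zu)$, multiply by $k_z(w)$, and integrate in $w\in\mathbb B$ and in $z$. Since $\int_{\mathbb B}k_z\le1$,
$$
\mathcal E_h(u)\ge\int_\Omega\!\int\!\int_{\mathbb B}\Phi(a)\,P\,dw\,d\nu\,dx. \tag{12}
$$
The mass of $P$ satisfies
$$
\int_{\mathbb B}P\,dw\ge1-C\delta^3+\bar w_z\cdot\nabla h(x),\qquad \bar w_z:=\int_{\mathbb B}w\,k_z\,dw. \tag{13}
$$
By Lemma 5, $|\bar w_z|\le C$ and $\bar w_{-z}=-\bar w_z$.

### Proof of the first inequality in (c)

We may assume $\kappa|\Omega|<\infty$. Let $\Phi'(t)$ be the subgradient of least modulus. Convexity and the growth bound give $|\Phi'(t)|\le CL(\kappa^{1/p}+|t|)^{p-1}$. Insert $\Phi(a)\ge\Phi(b)+\Phi'(b)(a-b)$ into (12) and use (13):
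$$
\mathcal E_h(u)\ge(1-C\delta)\,\mathcal E_0(Ku)-\int_\Omega\!\int|\Phi'(b)|\,|R|\,d\nu\,dx .
$$
Lemma 7 and (11) give $\|R\|\le C\delta[u]_h$. Part (a) gives $\mathcal E_0(Ku)\le CL(\kappa|\Omega|+[u]_h^p)$. Hölder's inequality finishes the proof.

### Proof of the first inequality in (b)

Write $W=\|(u-Ku)/h\|_p$. If $[u]_h=0$, then $[Ku]_0=W=0$ by (a). So normalize $[u]_h=1$, and put
$$
\mathcal D=\int_\Omega\!\int\!\int_{\mathbb B}\omega\,\Delta(a,b)\,dw\,d\nu\,dx .
$$

*Step 1: absorbing the first-order error.* Take $\Phi=|\cdot|^p$ in (12) and expand around $b$. The measure $\nu$ and the function $|b|^p$ are even in $z$, while $\bar w_z$ is odd. So the term $\bar w_z\cdot\nabla h$ in (13) integrates to zero, and
$$
1\ge(1-C\delta^3)[Ku]_0^p+c\mathcal D-p\int_\Omega\!\int|b|^{p-1}|R|\,d\nu\,dx. \tag{14}
$$

Fix a thick set $A$. For each unit vector $\xi$ there is $c_\xi>0$ such that $A\cap\{|\xi\cdot\hat z|\ge2c_\xi\}$ is thick. On that set, $|\xi'\cdot\hat z|\ge c_\xi$ whenever $|\xi'-\xi|<c_\xi$. By compactness of the sphere, there are finitely many thick sets $A_i$ such that every $\xi\in\mathbb R^d$ satisfies $|\xi\cdot\hat z|\ge c|\xi|$ throughout one of them.

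For a given $x$, apply Lemma 7 with the set $A_i$ that corresponds to $\xi=\nabla Ku(x)$. Then $|b(x,z)|\le C|b(x,z')|$ for all $z$ and all $z'\in A_i$. Hence
$$
\int|b|^{p-1}|R|\,d\nu\le C\delta\int|b|^{p-1}Q\,d\nu=C\int\!\int_{\mathbb B}\omega\,\delta\langle w\rangle\,|b|^{p-1}|a-b|\,dw\,d\nu .
$$
Now use (3) with $s=\delta\langle w\rangle\le1$. Since $\int\langle w\rangle^2\omega<\infty$, the last integral in (14) is at most $C\epsilon\mathcal D+C_\epsilon\delta^2[Ku]_0^p$. Choose $\epsilon$ small and recall that $[Ku]_0\le C$. We obtain
$$
[Ku]_0^p+c\mathcal D\le1+C\delta^2. \tag{15}
$$

*Step 2: $\mathcal D$ controls $W$.* For fixed $x$, apply the second inequality in (9), which holds at every point, to the function $y\mapsto u(y)-\nabla Ku(x)\cdot y$. This gives
$$
\frac{|u(x)-Ku(x)|}{h(x)}\le C\int\big(|a(x,z,0)-b(x,z)|+Q(x,z)\big)\,d\nu(z).
$$
Hence $W\le C(E(0)+\|Q\|)$.

To bound $E(0)$, let $|w|\le1/2$ and $x'=T_wx$. The ball $B(x',h(x)/2)$ lies in both $B(x,h(x))$ and $B(x',h(x'))$. So the mean of $D_zu$ over this ball is within $CQ(x,z)$ of $b(x,z)$, and within $CQ(x',z)$ of $b(x',z)$. Since $a(x',z,0)=a(x,z,w)$,
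$$
|a(x',z,0)-b(x',z)|\le|a(x,z,w)-b(x,z)|+CQ(x,z)+CQ(x',z).
$$
Taking norms and using (1) gives $E(0)\le C(E(w)+\|Q\|)$. Average over $|w|\le1/2$ and use (11):
$$
W\le C\int_{\mathbb B}\langle w\rangle\,\omega\,E\,dw\le C\Big(\int_{\mathbb B}\omega\,E^r\,dw\Big)^{1/r}\le C\mathcal D^{1/r}.
$$
The middle step is Hölder's inequality, using $r'\le2$. The last step is (4) together with (11).

Combining this with (15) and undoing the normalization,
$$
[Ku]_0^p+c\,[u]_h^{p-r}\,W^r\le(1+C\delta^2)[u]_h^p. \tag{16}
$$
For $p\ge2$ this is the claim. For $p<2$ and $[u]_h=1$, it implies $[Ku]_0\le1+C\delta^2$. Hence $[Ku]_0^2\le[Ku]_0^p+C\delta^2$, and the claim follows again.

## 5. The second inequality in (b)

Fix $z$ and $v\in W^{1,p}(\Omega)$. Put $F=\hat z\cdot\nabla v$ and $\sigma=z\cdot\nabla h$, so that $|\sigma|\le\delta$. Define
$$
m_\pm(x)=\int_0^1F(T_{\pm tz}x)\,dt,\qquad e_\pm(x)=\int_0^1\big|V(F(T_{\pm tz}x))-V(m_\pm(x))\big|^2dt .
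$$
By (10), $D_{\pm z}v=\pm m_\pm$. By (1), we have $\|m_\pm\|_p^p\le2\|F\|_p^p$ and
$$
\|F\|_p^p=\int_\Omega\int_0^1|F(T_{\pm tz}x)|^p\,(1\pm t\sigma)\,dt\,dx .
$$

Expand the $p$-th power around $m_\pm$. The function $F(T_{\pm tz}x)-m_\pm$ has mean zero in $t$. So the linear term has modulus at most
$$p\,\delta\,|m_\pm|^{p-1}\int_0^1|F(T_{\pm tz}x)-m_\pm|\,dt.$$
Absorb it by (3), and use (2):
$$
\|F\|_p^p\ge\int_\Omega\Big[\big(1\pm\tfrac\sigma2-C\delta^2\big)|m_\pm|^p+c\,e_\pm\Big]dx. \tag{17}
$$

Next we compare $m_+$ and $m_-$. Let $x'=T_{-z/2}x$, so that $\frac34\le h(x')/h(x)\le\frac54$. The segment from $x'$ to $T_zx'$ contains all points $T_{tz}x$ with $|t|\le1/4$. Averaging the triangle inequality over $0\le\pm t\le1/4$ gives
$$
|V(m_\pm(x))-V(m_+(x'))|^2\le C\big(e_\pm(x)+e_+(x')\big).
$$
By (1), it follows that $\|V(m_+)-V(m_-)\|_2^2\le C\int_\Omega(e_++e_-)$. Since $|m|^p=V(m)^2$, Young's inequality yields
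$$
\delta\int_\Omega\big||m_+|^p-|m_-|^p\big|\le\epsilon\int_\Omega(e_++e_-)+C_\epsilon\delta^2\|F\|_p^p .
$$

Add the two inequalities (17) and take $\epsilon$ small. The result is
$$
\|D_zv\|_p^p+\|D_{-z}v\|_p^p\le2(1+C\delta^2)\,\|\hat z\cdot\nabla v\|_p^p .
$$
Integration against the even measure $\nu$ completes the proof of Theorem 1. ∎

## 6. Boundary values and local limits

### The trace

If $v\in W^{1,p}(\Omega)$ and $v/h\in L^p$, then $v\in W_0^{1,p}(\Omega)$. Indeed, let $\zeta_t=\min\{1,(h/t-1)_+\}$. Then
$$|v\nabla\zeta_t|\le|v/h|\,\mathbf 1_{\{h\le2t\}},$$
so $\zeta_tv\to v$ in $W^{1,p}$ as $t\to0$. A cutoff at infinity and mollification show that $\zeta_tv\in W_0^{1,p}$.

By (a), $\gamma u$ is therefore the class of any $v\in W^{1,p}$ with $(u-v)/h\in L^p$. In particular, $\gamma$ is a bounded extension of the quotient map, and
$$\gamma Ku=\gamma u.$$

On a bounded Lipschitz domain, Gagliardo's theorem identifies $X$ with $W^{1-1/p,p}(\partial\Omega)$ for $p>1$, and with $L^1(\partial\Omega)$ for $p=1$. In the setting of [1], $\gamma$ equals their trace. Both operators are continuous, and they agree on $C^1(\overline\Omega)$, which is dense by [1, Theorem 1.2].

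### General convex energies

Let $p>1$ and $|\Omega|<\infty$, and let $\Phi$ be as in (c). Take horizons $h_n$ for $\Omega$ with $\delta_n+\bar h_n\to0$, and let $K_n$ be the corresponding operators. Suppose $\|u_n\|_p+[u_n]_{h_n}$ is bounded.

By (a), $u_n-K_nu_n\to0$ in $L^p$, and along a subsequence $K_nu_n\rightharpoonup u$ in $W^{1,p}$. Along that subsequence $\gamma u_n\rightharpoonup\gamma u$. Also $u_n\to u$ in $L^p$ whenever $W^{1,p}(\Omega)$ embeds compactly in $L^p$. By (c) and weak lower semicontinuity,
$$\mathcal E_0(u)\le\liminf\mathcal E_{h_n}(u_n),\qquad \limsup\mathcal E_{h_n}(v)\le\mathcal E_0(v)\quad(v\in W^{1,p}).$$
So the compactness and $\Gamma$-convergence behind [1, Theorems 1.9–1.12] need neither a monotone kernel nor a $C^2$ profile $q$.

### Proof of Theorem 2

Put $J(u)=-\int fu+\mathcal B(\gamma u)$ and $W=\|(u-Ku)/h\|_p$. Since $\gamma Ku=\gamma u$,
$$
J(u)\ge J(Ku)-\|hf\|_{p'}W. \tag{18}
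$$
For $v\in W^{1,p}$ and $0<t<1$, minimality and convexity give
$$
F_0(u_0)\le\tfrac1p\big((1-t)[u_0]_0+t[v]_0\big)^p+(1-t)J(u_0)+tJ(v).
$$
Subtract $F_0(u_0)$, divide by $t$ and let $t\to0$. We get $J(u_0)-J(v)\le M^{p-1}[v]_0$.

Suppose $F_h(u)\le F_h(u_0)$. Take $v=Ku$ and use (18) and Theorem 1:
$$
\tfrac1p[u]_h^p\le\tfrac1p[u_0]_h^p+J(u_0)-J(u)\le CM^p+CM^{p-1}[u]_h .
$$
Hence $[u]_h\le CM$. Now (16), (18) and Young's inequality give
$$
F_h(u)\ge F_0(Ku)-C\delta^2M^p+cM^{p-r}W^r-\|hf\|_{p'}W\ge F_0(u_0)-C\varepsilon M^p .
$$
On the other hand, (b) gives $F_h(u_0)\le F_0(u_0)+C\delta^2M^p$. This proves the first claim. It also shows that $F_h(u_0)-\inf F_h\le C\varepsilon M^p$.

For real $a,b$ with midpoint $m$, (2) implies
$$
\tfrac12(|a|^p+|b|^p)-|m|^p=\tfrac12\big(\Delta(a,m)+\Delta(b,m)\big)\ge c\,\Delta(a,b). \tag{19}
$$
Since $J$ is convex, it follows that
$$
c\int_\Omega\!\int\Delta(D_zu,D_zu_0)\,d\nu\,dx\le\frac{F_h(u)+F_h(u_0)}2-F_h\Big(\frac{u+u_0}2\Big)\le C\varepsilon M^p .
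$$
By (4), $[u-u_0]_h^r\le C\varepsilon M^r$. ∎

### Proof of Theorem 3

*Eigenvalues.* The argument is modelled on lower eigenvalue bounds for nonconforming finite elements [15]. Part (b) gives $\lambda_k^h\le(1+C\delta^2)\lambda_k$.

Conversely, every $k$-dimensional subspace of $\{u\in\mathfrak W:\gamma u\in Y\}$ contains some $u\ne0$ with $\lambda_k\|Ku\|_2^2\le\mathfrak q_0(Ku)$. If $K$ is injective on the subspace, this follows from the definition of $\lambda_k$. Otherwise take $u$ with $Ku=0$. For this $u$, Cauchy–Schwarz and (b) give
$$
\|u\|_2^2\le\big(\lambda_k^{-1/2}\mathfrak q_0(Ku)^{1/2}+\bar hW\big)^2\le\big(\lambda_k^{-1}+\bar h^2/c\big)(1+C\delta^2)\,\mathfrak q_h(u).
$$
This proves the eigenvalue estimate. In particular $\lambda_1^h>0$, so $u_h$ exists and is unique by the Lax–Milgram theorem.

*Error estimates.* Put
$$\alpha=\delta[u_0]_0+\|hf\|_2,\qquad \tau=\delta\lambda_1^{-1/2}+\bar h.$$
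Keep $g$ and $\ell$ fixed, and write $\mu_h(f)$ and $\mu_0(f)$ for the minimum values. Theorem 2 with $p=2$ gives
$$[u_h-u_0]_h\le C\alpha,\qquad |\mu_h(f)-\mu_0(f)|\le C\alpha^2.$$

For $\varphi\in L^2$, the local minimizer with source $f\pm\varphi$ is $u_0\pm S_0\varphi$, and $[S_0\varphi]_0\le\lambda_1^{-1/2}\|\varphi\|_2$. So Theorem 2 also gives
$$
|\mu_h(f\pm\varphi)-\mu_0(f\pm\varphi)|\le C\big(\alpha^2+\tau^2\|\varphi\|_2^2\big).
$$
Because the problems are quadratic,
$$\mu_h(f\pm\varphi)=\mu_h(f)\mp\int\varphi\,u_h-\tfrac12\int\varphi\,S_h\varphi,$$
and the same identity holds for the local problem. Subtracting these identities yields
$$
\int_\Omega\varphi\,(u_h-u_0)\le C\big(\alpha^2+\tau^2\|\varphi\|_2^2\big).
$$
The choice $\varphi=(u_h-u_0)/(2C\tau^2)$ gives $\|u_h-u_0\|_2\le2C\tau\alpha$. ∎

## 7. Proof of Theorem 4

**1.** Let $\zeta\in C_c^\infty(\Omega;[0,1])$, $0<s\le1/2$ and $\epsilon>0$. Put
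$$
h=\min\big\{\delta\operatorname{dist}(x,\Omega^c),\ \epsilon\,(1+\delta\cos(x_1/\epsilon))\big\},\qquad u=x_1+s\epsilon\,\zeta\sin(x_1/\epsilon).
$$
The horizon is $\delta$-Lipschitz, and $\gamma u=\gamma x_1$. By Jensen's inequality, $[v]_0\ge[x_1]_0>0$ whenever $\gamma v=\gamma u$.

As $\epsilon\to0$ we have, uniformly in $x$ and $z$,
$$
D_zu=\hat z_1\big(1+s\,\zeta(x)\,m(x_1/\epsilon,z_1)\big)+O(\epsilon),
$$
where
$$
m(t,y)=\int_0^1\cos\big(t+\theta y+\delta\theta y\cos t\big)\,d\theta .
$$
Clearly $|m|\le1$. For $|y|\le1$, Taylor's formula bounds the mean of $m(\cdot,y)$ over a period from above by
$$
\int_0^1\Big(-\frac\delta2\,\theta y\sin(\theta y)+\frac{\delta^2\theta^2y^2}4\Big)d\theta\le-c\,\delta y^2 .
$$
For $|t|\le1/2$ we have $(1+t)^p\le1+pt+C(p-1)t^2$. Choose $\zeta$ with $\int\zeta\ge|\Omega|/2$. Periodic averaging then gives
$$
\limsup_{\epsilon\to0}\,[u]_h^p\le\big(1-cs\delta+C(p-1)s^2\big)[x_1]_0^p .
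$$
Take $s$ to be a small multiple of $\delta$ if $p>1$, and $s=1/2$ if $p=1$. Then take $\epsilon$ small. The formula for $D_zu$ also shows that $[u]_h>0$.

**2.** Here $D_zv=x\cdot\hat z+\delta\eta|z|/2$. Pair $z$ with $-z$, and use (19), (2) and Fatou's lemma:
$$
\liminf_{\delta\to0}\ \delta^{-2}\big([v]_h^p-[v]_0^p\big)\ge c\int_\Omega\!\int_{\{x\cdot z\ne0\}}|x\cdot\hat z|^{p-2}\eta^2|z|^2\,d\nu\,dx>0 .
$$

**3.** Fix $0\ne\zeta\in C_c^\infty(\Omega)$ and put $\phi=\delta\zeta\sin(x_1/\delta)$. With $\operatorname{sinc}t=\sin t/t$,
$$
D_z\phi=\zeta\,\hat z_1\operatorname{sinc}(\eta z_1/2)\cos(x_1/\delta+\eta z_1/2)+O(\delta).
$$
By the Riemann–Lebesgue lemma,
$$
[\phi]_0^2-[\phi]_h^2\longrightarrow\frac12\int_\Omega\!\int\zeta^2\hat z_1^2\big(1-\operatorname{sinc}^2(\eta z_1/2)\big)\,d\nu\,dx>0 .
$$

Let $f=-\operatorname{div}(\mathbb A\nabla\phi)$, where $\mathbb A=\int\hat z\otimes\hat z\,d\nu$. Then $S_0f=\phi$, $\int f\phi=[\phi]_0^2$ and $\|f\|_2\le C/\delta$. Using $\phi$ as a competitor in the nonlocal problem gives $\int fS_hf\ge2\int f\phi-[\phi]_h^2$. Therefore
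$$
\int_\Omega f\,(S_h-S_0)f\ge[\phi]_0^2-[\phi]_h^2\ge c\,\delta^2\|f\|_2^2 .\qquad∎
$$
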